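\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[round]{natbib}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Cl}{\operatorname{\mathsf{Cl}}}
\newcommand{\De}{\operatorname{\mathsf{De}}}
\newcommand{\Int}{\operatorname{\mathsf{Int}}}
\newcommand{\RO}{\operatorname{\mathsf{RO}}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\blacksquare}
\newcommand{\ph}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\cont}{\mathfrak{c}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Modal Logics of Tychonoff Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transitive Kripke frame is Noetherian if it has no strictly ascending chains. The logics determined by such frames include all transitive logics with the finite model property, all those of finite width, and all Kripke complete extensions of the logics that bound circumference. We find exactly which of them are logics of Tychonoff spaces. When $\Diamond$ denotes the derived set operation, such a logic is the logic of a zero-dimensional Hausdorff space as soon as it is the logic of any class of spaces, and this is equivalent to closure under a simple substitution rule. When $\Diamond$ denotes closure, the criterion is that a new root may be placed below any proper cluster. That criterion was previously established for extensions of S4.3.

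The construction works in ZFC. It applies to the logic of the four-element diamond, which is known to be the logic of a normal space only if there is a measurable cardinal. It also shows that every scattered space has the same modal logic as some zero-dimensional Hausdorff space.

If regularity is not required then the chain condition can be dropped: every T$_D$ space has the same modal logic as some totally separated space.
\end{abstract}

\section{Logics of Spaces and Spaces for Logics}

Topological semantics can be pursued in two directions. We may start with a space and ask for its logic, or start with a logic and ask for a space that determines it. The second question often has a cheap answer, because a quasi-ordered Kripke frame is already a space whose open sets are its up-sets. But such a space is T$_1$ only when it is discrete. The substantial question is which logics belong to spaces with the separation properties usually assumed in topology and analysis, and in particular to Tychonoff spaces.

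The logics K4$\C_n$ and S4$\C_n$ of \citet{gold19} illustrate the difference. Their frames are the transitive, respectively quasi-ordered, frames that have no cycle of length greater than $n$ and no strictly ascending chain. For $n\ge1$, Goldblatt showed that S4$\C_n$ is the logic of the hereditarily $n+1$-irresolvable spaces when $\Diamond$ is read as closure. In \citep{gold20} he proved the corresponding result for K4$\C_n$ and T$_D$ spaces, with $\Diamond$ read as the derived set operation. The spaces used in both completeness proofs fail in general to be T$_1$. One may ask whether that is avoidable, for these logics and for their extensions.

We will answer this question for every logic that is determined by transitive frames without strictly ascending chains. Such frames are called \emph{Noetherian}. There is one elementary obstruction, which comes from the freedom to alter a valuation at a single point of a space. Our main result is that there is no other. Whenever the obstruction is absent, the logic is determined by a single zero-dimensional Hausdorff space, and so by a Tychonoff space (Theorems \ref{dclass} and \ref{Cclass}). This covers every transitive logic with the finite model property. The underlying construction (Theorem \ref{main}) also converts any scattered space into a zero-dimensional Hausdorff space with the same logic.

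A simpler construction (Theorem \ref{hausdorff}) applies to all transitive frames and all T$_D$ spaces. It produces spaces that are totally separated, meaning that any two points are separated by a clopen set. These spaces are Hausdorff, but we do not claim that they are regular.

The next section describes what was known, and why regularity is the difficult requirement.

\section{Chains, Trees and the Diamond}\label{history}

\citet{mt44} proved that S4 is the logic of any separable metric space without isolated points, reading $\Diamond$ as closure. Metric spaces yield few other logics. \citet{bgl15} showed that the only further possibilities are S4M, S4Grz, and the logics obtained from S4Grz by bounding the depth of frames.

Outside the metric case, the closest results to ours are due to G.~Bezhanishvili, N.~Bezhanishvili, Lucero-Bryan and van Mill. In \citep{bblm18} they proved that an extension of S4.3 is the logic of a Tychonoff space iff it is \emph{Zemanian}. In effect this means that whenever a finite rooted frame for the logic has more than one root, a new root can be added below the old ones without invalidating the logic. The frames concerned are chains of clusters. In \citep{bblm21b} they obtained completeness theorems for zero-dimensional Hausdorff spaces by putting topologies on trees.

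The difficulty appears when paths in a frame diverge and then meet again. The first example is the \emph{diamond}, the four-element Boolean lattice viewed as a frame. Unravelling it into a tree changes its logic. A space for the diamond needs a point that is approached along two different ultrafilters of intermediate points, where the two approaches induce the same ultrafilter on a dense open set. The same authors proved that the logic of the diamond is the logic of a \emph{normal} space iff there exists a measurable cardinal \citep{bblm21a}. That left open whether a Tychonoff space for this logic already requires a large cardinal, and with it the question of whether the Zemanian criterion extends beyond S4.3.

We will see that the criterion does extend, and that no large cardinal is needed. By the theorem just quoted, the conclusion cannot be improved from Tychonoff to normal in ZFC.

Two ingredients of our proof have earlier sources. One is the device of translating a single ultrafilter of regular open sets around a Cantor cube, and using a chain condition to limit the number of coordinates that any set can detect. It is familiar from the embedding of $P$-spaces into extremally disconnected spaces (see \citealt{dvm82}). The other is the use of maximal spaces and their finitely resolvable relatives to represent clusters \citep{douw93,bblm18}. What we add is a way of making such ultrafilters cohere across all the levels of a scattered space, while supplying enough clopen sets to generate every neighbourhood filter.

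\section{Frames and Punctured Neighbourhoods}

Formulas are built from variables by $\top$, $\neg$, $\land$ and $\Box$, with $\Diamond=\neg\Box\neg$. A \emph{logic} is a consistent normal modal logic that is closed under substitution. Frames and spaces are non-empty. A space is \emph{zero-dimensional} if its clopen sets form a base, so a zero-dimensional T$_1$ space is Hausdorff and Tychonoff.

An \emph{operator frame} is a set $W$ with an operation $\Box$ on its powerset $\Pow W$ such that
$$
\Box W=W,\qquad \Box(B\cap B')=\Box B\cap\Box B',\qquad \Box B\sub\Box\Box B .
$$
These are the neighbourhood frames for K4. A model assigns a subset of $W$ to each variable, and thereby a truth set to each formula. We write $L(W)$ for the logic of formulas valid in $W$. A disjoint union of operator frames, with $\Box$ computed componentwise, validates the formulas that are valid in every component. If $(Y,\bb)$ and $(W,\Box)$ are operator frames and $\pi:Y\to W$ is a surjection, then pulling back valuations shows that
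\begin{equation}\label{pullback}
\text{if $\bb\pi^{-1}B=\pi^{-1}\Box B$ for all $B\sub W$, then $L(Y)\sub L(W)$.}
\end{equation}

A transitive Kripke frame $\F=(W,R)$ is an operator frame with $\Box B=\{w:R(w)\sub B\}$, where $R(w)=\{v:wRv\}$. Its \emph{clusters} are the classes of the equivalence relation `$w=v$ or $wRvRw$'. A cluster is \emph{degenerate} if it consists of one irreflexive point, \emph{simple} if it consists of one reflexive point, and \emph{proper} otherwise. $\F$ is \emph{Noetherian} if there is no infinite sequence $w_0Rw_1R\cdots$ in which $w_{k+1}Rw_k$ fails for every $k$. We write $\F[w]$ for the frame obtained from the subframe on $R(w)$ by adding a new irreflexive root whose successors are all the points of $R(w)$.

A \emph{punctured neighbourhood} of a point $x$ in a space $X$ is a set $O-\{x\}$ with $O$ open and $x\in O$. In \emph{$d$-semantics}, $\Box B$ is the set of points that have a punctured neighbourhood included in $B$, so $\Diamond$ is the derived set operation $\De$. In \emph{$C$-semantics}, $\Box$ and $\Diamond$ are the interior and closure operations $\Int$ and $\Cl$. The two resulting logics of $X$ are its \emph{$d$-logic} $L_d(X)$ and its \emph{$C$-logic} $L_C(X)$. The first determines the second: if $\ph^*$ is obtained from $\ph$ by replacing each $\Box\psi$ by $\psi\land\Box\psi$, then
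\begin{equation}\label{star}
\ph\in L_C(X)\quad\text{iff}\quad \ph^*\in L_d(X).
\end{equation}
In both semantics, truth at the points of an open set depends only on the valuation within that set.

$X$ is \emph{T$_D$} if each of its points has an open punctured neighbourhood. This holds iff $L_d(X)$ includes K4, that is, iff $X$ is an operator frame under $d$-semantics (see \citealt{beg05}). $X$ is \emph{scattered} if every non-empty subspace has an isolated point. This holds iff $L_d(X)$ includes the G\"odel-L\"ob logic GL \citep{esak81}. We will construct topologies by constructing their operators.

\begin{lemma}\label{topology}
Let $(Y,\bb)$ be an operator frame with $\bb(Y-\{y\})=Y$ for all $y\in Y$. Then the sets $O$ with $O\sub\bb O$ form a T$_1$ topology on $Y$, and $\bb$ interprets $\Box$ in the $d$-semantics of this topology.
\end{lemma}
\begin{proof}
These sets form a topology because $\bb$ preserves finite intersections and hence is monotone. Each $Y-\{y\}$ is open. Suppose $y\in\bb A$, and put $O=\{y\}\cup(A\cap\bb A)$. Then
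$$
O\sub\bb A=\bb A\cap\bb\bb A=\bb(A\cap\bb A)\sub\bb O,
$$
so $O$ is open, and $O-\{y\}\sub A$. Conversely, if $O$ is an open neighbourhood of $y$ with $O-\{y\}\sub A$, then $y\in\bb O\cap\bb(Y-\{y\})\sub\bb A$.
\end{proof}

Call a formula \emph{modalised} if every occurrence of a variable in it lies within the scope of a $\Box$. A \emph{surface instance} of $\ph$ is obtained by choosing $\top$ or $\bot$ for each variable, and substituting the chosen value for those occurrences of the variable that are \emph{not} within the scope of any $\Box$. Surface instances are modalised. For a logic $L$, put
$$
L^\circ=\{\ph:\text{every surface instance of $\ph$ belongs to }L\}.
$$
For example, $\Box p\to\bot$ is a surface instance of $\Box p\to p$, so $\mathrm{S4}^\circ\ne\mathrm{S4}$.

\begin{lemma}\label{surface}
Let $W$ be an operator frame, $X$ a T$_D$ space and $\F$ a transitive Kripke frame.
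\begin{enumerate}[\rm 1.]
\item $L(W)^\circ\sub L(W)$.
\item $L_d(X)^\circ=L_d(X)$.
\item $L(\F)^\circ$ is the set of formulas valid in all the frames $\F[w]$.
\item If $X$ $d$-validates exactly the modalised formulas that are valid in $W$, then $L_d(X)=L(W)^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At any point of any model, $\ph$ has the same truth value as the surface instance given by the truth values of the variables at that point.

(2) Suppose a surface instance of $\ph$ is false at $x$ in a model on $X$. Alter the valuation at $x$ alone, to agree with the choices that define this instance. Truth is unchanged throughout an open punctured neighbourhood of $x$, so modalised formulas keep their truth values at $x$. Hence $\ph$ is now false at $x$. This gives $L_d(X)\sub L_d(X)^\circ$, and (1) gives the converse.

(3) If models on $\F$ and $\F[w]$ agree on $R(w)$, then a modalised formula has the same truth value at $w$ in the first as at the new root in the second. The valuation at the new root is arbitrary. So $\ph\in L(\F)^\circ$ iff $\ph$ is true at the new root in every model on every $\F[w]$. In that case $\ph$ is also true at the other points, by (1).

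(4) The hypothesis gives $L_d(X)^\circ=L(W)^\circ$. Now apply (2).
\end{proof}

\section{Boxes and Ultrafilters}\label{boxes}

If $u$ is an ultrafilter, we say that a property holds for \emph{$u$-most} points when the set of points having it belongs to $u$.

Let $\kappa<\lambda$ be infinite cardinals, and let $G$ be the group $\Pow\lambda$ under symmetric difference, written $+$. The \emph{$\kappa$-box topology} on $G$ has the basic open sets
$$
[g,J]=\{g'\in G: g'\cap J=g\cap J\},\qquad g\in G,\quad J\sub\lambda,\quad |J|\le\kappa .
$$
It is zero-dimensional and Hausdorff, and translations are homeomorphisms. It has the following standard properties.
\begin{enumerate}[(B1)]
\item An intersection of at most $\kappa$ open sets is open.
\item A union of at most $\kappa$ nowhere dense sets is nowhere dense. In particular, every set of size at most $\kappa$ is nowhere dense.
\item Every family of pairwise disjoint non-empty open sets has size at most $2^\kappa$.
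\item If $\theta^\kappa=\theta$ and $\lambda=2^\theta$, then $G$ has a dense subset of size at most $\theta$.
\end{enumerate}
(B1) is immediate. For (B2), a decreasing sequence of at most $\kappa$ basic open sets has a basic open intersection, so the given sets can be avoided one at a time. (B3) is the usual consequence of the $\Delta$-system lemma \citep[Chapter VII, \S6]{kunen80}. (B4) is due to \citet{ek65}. To see it, identify $\lambda$ with $\Pow\theta$, and take the points $\{Z\sub\theta:Z\cap E\in\mathcal A\}$, where $E\sub\theta$ and $\mathcal A\sub\Pow E$ both have size at most $\kappa$. These are dense because any $\kappa$ distinct subsets of $\theta$ have distinct traces on some such $E$.

Let $\RO(G)$ be the complete Boolean algebra of regular open subsets of $G$. We use the theorem of \citet{siko48} that a homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra.

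\begin{lemma}\label{rho}
If $T$ is dense in $G$, then there is a Boolean homomorphism $\rho:\Pow T\to\RO(G)$ such that $\rho(U\cap T)=U$ for all $U\in\RO(G)$, and $\rho(A)=\emptyset$ whenever $A$ is nowhere dense.
\end{lemma}
\begin{proof}
The sets $A\sub T$ that differ by a nowhere dense set from $U\cap T$ for some $U\in\RO(G)$ form a subalgebra of $\Pow T$. Since $T$ is dense, $U$ is determined by $A$, and $A\mapsto U$ is a homomorphism. Extend it to $\Pow T$.
\end{proof}

\begin{lemma}\label{ultra}
If $T$ is dense in $G$, then there are ultrafilters $u_\sigma$ on $T$, indexed by the finite sets $\sigma\sub\lambda$, such that:
\begin{enumerate}[\rm 1.]
\item if $|J|\le\kappa$, then $t\cap J=\sigma\cap J$ for $u_\sigma$-most $t$;
\item $u_\sigma$ contains no set of size at most $\kappa$;
\item for each $A\sub T$ there is a set $J\sub\lambda$ with $|J|\le2^\kappa$ such that whether $A\in u_\sigma$ depends only on $\sigma\cap J$.
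\end{enumerate}
\end{lemma}
\begin{proof}
Take $\rho$ from Lemma \ref{rho}, and an ultrafilter $e$ of $\RO(G)$ that contains all the basic sets $[\emptyset,J]$. Put
$$
u_\sigma=\{A\sub T:\rho(A)+\sigma\in e\}.
$$
This is an ultrafilter because translation is an automorphism of $\RO(G)$. Part (1) holds as $[\sigma,J]+\sigma=[\emptyset,J]$, and (2) follows from (B2).

For (3), take a maximal disjoint family of basic open subsets $[g_\xi,J_\xi]$ of $\rho(A)$, and let $J=\bigcup_\xi J_\xi$. Then $|J|\le2^\kappa$ by (B3). The union of the family is invariant under translation by any set disjoint from $J$. Hence so is $\rho(A)$, which is the interior of the closure of this union. Thus $\sigma\cap J=\tau\cap J$ implies $\rho(A)+\sigma=\rho(A)+\tau$.
\end{proof}

\section{Totally Separated Models}

Our first construction displays the method in a simple form. It attaches to each subset $A$ of the new space a family of subsets $h_g(A)$ of the given frame, as in a Boolean power. Each point of the space then consults an ultrafilter on the indices $g$ to decide whether it belongs to $\bb A$.

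\begin{theorem}\label{hausdorff}
For every operator frame $W$ there is a totally separated space $Y$ with $L_d(Y)=L(W)^\circ$. In particular, every T$_D$ space has the same $d$-logic and the same $C$-logic as some totally separated space.
\end{theorem}
\begin{proof}
Take an infinite $\kappa\ge|W|$, and give $G=\Pow(\kappa^+)$ the $\kappa$-box topology. The sets of size at most $\kappa$ form a dense subgroup with more than $\kappa$ cosets, so there are pairwise disjoint dense sets $T_w\sub G$ for $w\in W$. Let $Y$ be their union, and let $\pi:Y\to W$ send $T_w$ to $w$. Take $\rho_w$ for $T_w$ as in Lemma \ref{rho}. For $g\in G$ and $A\sub Y$, put
$$
h_g(A)=\{w\in W: g\in\rho_w(A\cap T_w)\}.
$$
Each $h_g$ preserves finite intersections and has $h_g(\pi^{-1}B)=B$ and $h_g(Y-\{y\})=W$.

Say that something holds for \emph{almost all} $g$ if it holds on a dense open set. For fixed $A$, almost all $g$ lie outside the boundaries of all the sets $\rho_w(A\cap T_w)$, by (B2). For such $g$ we have $h_g(Y-A)=W-h_g(A)$, and by (B1) the map $g'\mapsto h_{g'}(A)$ is constant on a neighbourhood of $g$.

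For each $y\in Y$, choose an ultrafilter $r_y$ on $G$ that contains all neighbourhoods of $y$ and all dense open sets. Define
$$
y\in\bb A\quad\text{iff}\quad \pi(y)\in\Box h_g(A)\text{ for $r_y$-most }g.
$$
Suppose $h_g(A)=B$ for all $g$ in a basic open set $V$. Then $V\cap T_w$ is included in $\bb A$ if $w\in\Box B$, and is disjoint from $\bb A$ otherwise. Applying $\rho_w$ gives $h_g(\bb A)=\Box B$ for all $g\in V$. Hence for each $A$,
\begin{equation}\label{generic}
h_g(\bb A)=\Box h_g(A)\quad\text{for almost all }g.
\end{equation}
The operation $\bb$ preserves finite intersections and has $\bb(Y-\{y\})=Y$. Also $\bb A\sub\bb\bb A$, by \eqref{generic} and the corresponding law for $\Box$. So Lemma \ref{topology} makes $Y$ a space. If $V$ is basic open in $G$, then $h_g(V\cap Y)=W$ for all $g\in V$, so $V\cap Y$ is open in the new topology. That topology therefore refines a zero-dimensional Hausdorff one, and is totally separated.

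Since $\bb\pi^{-1}B=\pi^{-1}\Box B$, we have $L_d(Y)\sub L(W)$ by \eqref{pullback}. In the other direction, take a model $\mathcal M$ on $Y$, and apply $h_g$ to its valuation to get a model $\mathcal M_g$ on $W$. By induction using \eqref{generic}, for each formula $\psi$ and almost all $g$, the truth set of $\psi$ in $\mathcal M_g$ is the $h_g$-image of its truth set in $\mathcal M$. So $\Box\psi$ is true at $y$ in $\mathcal M$ iff it is true at $\pi(y)$ in $\mathcal M_g$ for $r_y$-most $g$. As $r_y$ is an ultrafilter, the same holds for every modalised formula. Thus each modalised formula valid in $W$ is $d$-valid in $Y$, and Lemma \ref{surface}(4) gives $L_d(Y)=L(W)^\circ$.

The last statement of the theorem follows by Lemma \ref{surface}(2) and \eqref{star}.
\end{proof}

\section{Spaces for Clusters}\label{clusters}

To obtain regularity we need suitable spaces for single clusters. Spaces of the following kind are known \citep{douw93,bblm18}. We include a proof, whose first half follows the method used by \citet{jss06} and \citet{lipin23} to construct submaximal subspaces of cubes.

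\begin{lemma}\label{maximal}
For each $n\ge1$ there is a countable zero-dimensional Hausdorff space $M$ with a partition $M_1,\dots,M_n$ such that, for all $a\in M$ and $j\le n$, the traces on $M_j$ of the punctured neighbourhoods of $a$ generate an ultrafilter.
\end{lemma}
\begin{proof}
Let $\cont=2^{\aleph_0}$. Since the product space $\omega^\cont$ is separable, there are disjoint countable sets $M_1,\dots,M_n$, with union $M$, and functions $g_\alpha:M\to\omega$ for $\alpha<\cont$, such that every finite system of equations $g_\alpha(a)=k_\alpha$ with distinct indices $\alpha$ has infinitely many solutions in each $M_j$. List as $(j_\alpha,E_\alpha,a_\alpha)$, for $\alpha<\cont$, all triples $(j,E,a)$ with $E\sub M_j$ and $a\in M$.

We define $f_\alpha:M\to\omega+1$ recursively. For $\alpha\le\cont$, call a set \emph{$\alpha$-full} if it contains infinitely many solutions of each finite system that prescribes values in $\omega$ for distinct members of the list consisting of $f_\beta$ for $\beta<\alpha$ and $g_\beta$ for $\beta\ge\alpha$. If $E_\alpha$ is not $\alpha$-full, put $f_\alpha=g_\alpha$. If it is, let $f_\alpha$ take the value $0$ at $a_\alpha$, take the value $\omega$ at all other points of $M_{j_\alpha}-E_\alpha$, and agree with $g_\alpha$ elsewhere. By induction each $M_j$ is $\alpha$-full for all $\alpha\le\cont$. A $\cont$-full set is $\alpha$-full for every $\alpha$, since $f_\beta(a)=k<\omega$ implies $g_\beta(a)=k$ unless $a=a_\beta$.

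First give $M$ the weakest topology that makes each $f_\alpha$ continuous into the ordinal space $\omega+1$. It is zero-dimensional, and every non-empty open set has infinite intersection with each $M_j$. If $E\sub M_j$ is $\cont$-full, then $M_j-E$ has no limit point. Indeed if $(j,E,a)$ is listed at $\alpha$, then the neighbourhood $f_\alpha^{-1}\{0\}$ of $a$ contains no other point of $M_j-E$. Applying this to cofinite subsets of $M_j$ shows that $M$ is T$_1$, hence Hausdorff. It follows that dense sets are $\cont$-full. Therefore
\begin{equation}\label{nolimit}
\text{if $E\sub M_j$ is dense in $M$, then $M_j-E$ has no limit point.}
\end{equation}
In particular, nowhere dense sets have no limit points.

Now for each $a\in M$ choose an ultrafilter $e_a$ of regular open sets containing all clopen neighbourhoods of $a$. Refine the topology by taking the sets $\{a\}\cup U$ with $U\in e_a$ as basic neighbourhoods of $a$. In what follows, $\Cl$ and $\Int$ refer to the first topology. If $U\in e_a$, then $a\in\Cl U$, and some clopen $K$ containing $a$ contains no other point of the nowhere dense set $\Cl U-U$. Then $K\cap(\{a\}\cup U)=K\cap\Cl U$ is clopen in the new topology. So the new topology is zero-dimensional and Hausdorff.

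Each new punctured neighbourhood of $a$ meets $M_j$. Given $E\sub M_j$, let $U=\Int\Cl E$. The sets $E$ and $U\cap M_j$ agree on the dense set $(E\cap U)\cup(M_j-\Cl E)$, so by \eqref{nolimit} they agree on a punctured neighbourhood of $a$. One of $U$ and $M-\Cl U$ belongs to $e_a$. Accordingly, the trace on $M_j$ of some new punctured neighbourhood of $a$ is included in $E$ or is disjoint from $E$.
\end{proof}

We now attach some data to each finite cluster $C$. If $C$ is non-degenerate, take the space of Lemma \ref{maximal} with its cells indexed by $C$, and delete one point $m$. Call the remaining space $M_C$ and its cells $M_w$, for $w\in C$. For $a\in M_C\cup\{m\}$, let $q_{a,w}$ be the ultrafilter on $M_C$ generated by the traces on $M_w$ of the punctured neighbourhoods of $a$, and put $q_w=q_{m,w}$. If $C=\{w\}$ is degenerate, let $M_C=M_w=\{a\}$ be a one-point space, and let $q_w=q_{a,w}$ be its only ultrafilter.

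In either case fix some $w_0\in C$, and write $q_a=q_{a,w_0}$ for $a\in M_C$. Call a subset of $M_C$ \emph{large} if it belongs to $q_w$ for every $w\in C$. Then for each $E\sub M_C$ and $a\in M_C$ we have the following.
\begin{enumerate}[(M1)]
\item $E$ agrees with $\bigcup\{M_w:E\in q_w\}$ on some large clopen set.
\item $E$ agrees with $\bigcup\{M_w:E\in q_{a,w}\}$ on some punctured neighbourhood of $a$. If $C$ is non-degenerate, then every point of $M_C$ is a limit point of every $M_w$.
\item $q_a$ contains every neighbourhood of $a$, and $\{a'\in M_C:E\in q_{a'}\}$ is clopen.
\end{enumerate}
These are trivial for degenerate $C$. Otherwise (M1) and (M2) follow by intersecting finitely many neighbourhoods. For (M3), if $E$ includes $(O-\{a\})\cap M_{w_0}$ with $O$ an open neighbourhood of $a$, then $E\in q_{a'}$ for all $a'\in O$. So the set in question is open, and the same argument applies to $M_C-E$.

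\section{Zero-Dimensional Models}

We will treat scattered spaces and Noetherian frames together. Let $S$ be a scattered space. Each $s\in S$ has a Cantor-Bendixson rank $\alpha$. The points of rank less than $\alpha$ form an open set, which remains open when $s$ is added. So every punctured neighbourhood of $s$ includes an open one whose points all have smaller rank than $s$.

Suppose we are given pairwise disjoint finite clusters $C_s$ for $s\in S$, each of them degenerate or non-degenerate, and let $W$ be their union. Members of $C_s$ are assigned the rank of $s$. Say that a set $B\sub W$ \emph{surrounds} $s$ if $C_{s'}\sub B$ for all $s'$ in some punctured neighbourhood of $s$. Whether this holds depends only on the members of $B$ of smaller rank than $s$. Define
$$
\Box B=\bigcup\{C_s: B\text{ surrounds $s$, and either $C_s$ is degenerate or }C_s\sub B\}.
$$
If $B$ surrounds $s$ then so does $\Box B$, as we see by using an open punctured neighbourhood. It follows that $(W,\Box)$ is an operator frame. We call it a \emph{scattered frame}.

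When all the clusters are degenerate, this is just $S$ under $d$-semantics. Also every Noetherian transitive Kripke frame with finite clusters is a scattered frame. For that, let $S$ be its partially ordered set of clusters with the up-sets as open sets. This space is scattered because each of its non-empty subsets has a maximal element.

\begin{theorem}\label{main}
For every scattered frame $W$ there is a zero-dimensional Hausdorff space $Y$ with $L_d(Y)=L(W)^\circ$.
\end{theorem}

The proof occupies the rest of this section. Every subset $A$ of $Y$ will be given indices $i$, each of which names a clopen set $P_i$ that is intended to lie inside $A$. A point may belong to very many of the $P_i$, but its ultrafilter will consult only finite sets $\sigma$ of indices. We use Lemma \ref{ultra} at each rank, with cardinals growing so fast that the ultrafilters of one rank control all the coordinates that a given set can detect at smaller ranks.

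\subsection*{The underlying set}

Let $\eta$ be an ordinal greater than all ranks in $S$. Put
$$
\kappa_0=|S|+\aleph_0,\qquad \kappa_\alpha=\sup_{\beta<\alpha}2^{\kappa_\beta}\quad(0<\alpha\le\eta),\qquad \theta=2^{\kappa_\eta},\qquad\lambda=2^\theta .
$$
By (B4) there is a set $T\sub\Pow\lambda$ of size at most $\theta$ that is dense in the $\kappa_\eta$-box topology, and hence in every $\kappa_\alpha$-box topology. Let $\Sigma$ be the set of finite subsets of $\lambda$. For each $\alpha<\eta$, take ultrafilters $u^\alpha_\sigma$ on $T$, for $\sigma\in\Sigma$, as given by Lemma \ref{ultra} with $\kappa=\kappa_\alpha$.

Write $M_s$ for the space $M_{C_s}$ of Section \ref{clusters}, taking these spaces to be pairwise disjoint. Define
$$
Y=T\times\bigcup_{s\in S}M_s .
$$
The sets $\{t\}\times M_s$ are the \emph{sheets} of $Y$, and their points \emph{lie over} $s$. For $A\sub Y$, let $A^t_s=\{a\in M_s:(t,a)\in A\}$. Let $\pi:Y\to W$ send $T\times M_w$ to $w$.

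For each $\sigma\in\Sigma$ define a Boolean homomorphism $h_\sigma:\Pow Y\to\Pow W$ as follows. If $w\in C_s$ and $s$ has rank $\alpha$, then
$$
w\in h_\sigma(A)\quad\text{iff}\quad A^t_s\in q_w\text{ for $u^\alpha_\sigma$-most }t.
$$
We have $h_\sigma(\pi^{-1}B)=B$ for all $B\sub W$, and $h_\sigma(\{y\})=\emptyset$ by Lemma \ref{ultra}(2).

Fix $A\sub Y$ and $\alpha\le\eta$. Applying Lemma \ref{ultra}(3) once for each $w$ of rank less than $\alpha$, and taking the union, gives a set $J(A,\alpha)\sub\lambda$ of size at most $\kappa_\alpha$ such that
\begin{equation}\label{support}
\text{the part of $h_\sigma(A)$ of rank less than $\alpha$ depends only on $\sigma\cap J(A,\alpha)$.}
\end{equation}
In particular $h_\sigma(A)$ itself depends only on $\sigma\cap J(A,\eta)$. The set $J(A,\eta)$ is bounded in $\lambda$, because the cofinality of $\lambda$ exceeds $\theta$.

As $|Y|\le\theta$, there are at most $\lambda$ pairs $(A,t)$ with $A\sub Y$ and $t\in T$. So we can recursively assign distinct indices $i<\lambda$ to these pairs, with $J(A,\eta)\sub i$ in each case. Write $(A_i,t_i)$ for the pair with index $i$. For an unused index, let $A_i=\emptyset$ and let $t_i$ be arbitrary. Then
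\begin{equation}\label{earlier}
h_\sigma(A_i)=h_{\sigma\cap i}(A_i)\quad\text{for all $i<\lambda$ and $\sigma\in\Sigma$.}
\end{equation}

Call $\sigma$ \emph{admissible at $s$} if $h_\sigma(A_i)$ surrounds $s$ for every $i\in\sigma$. Call it \emph{good at $s$} if, in addition, $C_s\sub h_\sigma(A_i)$ for every $i\in\sigma$. Because $\sigma$ is finite,
\begin{equation}\label{good}
\parbox{.8\linewidth}{if $\sigma$ is admissible at $s$, then it is good at every point of some open punctured neighbourhood of $s$.}
\end{equation}

\subsection*{The ultrafilter of a point}

Fix a point $b=(t,a)$ lying over $s$. By recursion on $i\le\lambda$ we define ultrafilters $p^i_b$ on $\Sigma$, and decide which indices $b$ \emph{accepts}. Let $p^0_b$ be the principal ultrafilter at $\emptyset$. Given $p^i_b$ with $i<\lambda$, say that $b$ accepts $i$ if
\begin{itemize}
\item $i\in t$ or $t=t_i$;
\item $b\in A_i$; and
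\item $h_\sigma(A_i)$ surrounds $s$ for $p^i_b$-most $\sigma$.
\end{itemize}
If $b$ accepts $i$, let $p^{i+1}_b$ be the image of $p^i_b$ under $\sigma\mapsto\sigma\cup\{i\}$. Otherwise let $p^{i+1}_b=p^i_b$. At a limit ordinal $i$, choose an ultrafilter $v$ on $i$ that contains all non-empty final segments, and put $E\in p^i_b$ iff $E\in p^j_b$ for $v$-most $j$. Finally write $p_b=p_b^\lambda$.

\begin{lemma}\label{recursion}
For all $i\le\lambda$:
\begin{enumerate}[\rm 1.]
\item $p^i_b$-most $\sigma$ are subsets of $i$ that are admissible at $s$ and consist of indices accepted by $b$.
\item If $j\le i$, then $p^j_b$ is the image of $p^i_b$ under $\sigma\mapsto\sigma\cap j$.
\item If $j<i$, then $b$ accepts $j$ iff $j\in\sigma$ for $p^i_b$-most $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are proved by induction on $i$. For the successor step of (1), suppose that $\sigma\sub i$ is admissible at $s$ and $h_\sigma(A_i)$ surrounds $s$. By \eqref{earlier}, $h_{\sigma\cup\{i\}}(A_j)=h_\sigma(A_j)$ for all $j\le i$, so $\sigma\cup\{i\}$ is admissible at $s$. At a limit $i$, the set described in (1) belongs to every earlier $p^j_b$, and so to $p^i_b$.

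The case $j=i$ of (2) follows from (1). For smaller $j$, the successor step holds because adding an index that is at least $j$ does not change $\sigma\cap j$. The limit step holds because all the $p^k_b$ with $j\le k<i$ have the same image $p^j_b$.

For (3), use (2) to reduce to the case $i=j+1$, which follows from (1) and the definition of $p_b^{j+1}$.
\end{proof}

We smooth these ultrafilters along the sheets. For $y=(t,a)$ lying over $s$, define an ultrafilter $r_y$ on $\Sigma$ by
$$
E\in r_y\quad\text{iff}\quad E\in p_{(t,a')}\text{ for $q_a$-most }a'\in M_s .
$$
Then $r_y$-most $\sigma$ are admissible at $s$. By (M3),
\begin{equation}\label{continuous}
\{a\in M_s:E\in r_{(t,a)}\}\text{ is clopen in $M_s$, for all $E\sub\Sigma$ and $t\in T$.}
\end{equation}
The next lemma is the heart of the proof. It says that a point that is typical for $\sigma$ reconstructs $\sigma$, as far as any small set of coordinates can tell.

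\begin{lemma}\label{key}
Let $\sigma$ be good at a point $s$ of rank $\alpha$, and let $J\sub\lambda$ have size at most $\kappa_\alpha$. Then for $u^\alpha_\sigma$-most $t$ there is a large clopen $K\sub M_s$ such that for every $y\in\{t\}\times K$,
$$
\tau\cap J=\sigma\cap J\quad\text{for $r_y$-most }\tau.
$$
\end{lemma}
\begin{proof}
By enlarging $J$ we may assume that it includes $\sigma$, and includes $J(A_i,\alpha)$ for each $i\in\sigma$. By Lemma \ref{ultra} and the goodness of $\sigma$, $u^\alpha_\sigma$-most $t$ satisfy all of the following:
$$
t\cap J=\sigma;\qquad t\ne t_i\text{ for all }i\in J;\qquad (A_i)^t_s\text{ is large for all }i\in\sigma.
$$
Fix such a $t$. By (M1) there is a large clopen $K$ with $\{t\}\times K\sub A_i$ for all $i\in\sigma$.

Let $b\in\{t\}\times K$. We claim that the members of $J$ accepted by $b$ are exactly those of $\sigma$. An index in $J-\sigma$ fails the first condition for acceptance. Now let $i\in\sigma$, and assume inductively that $b$ accepts the smaller members of $\sigma$. The first two conditions hold for $i$. By Lemma \ref{recursion}(1) and (3), $p^i_b$-most $\tau$ have $\tau\cap J=\sigma\cap i$. For such $\tau$, \eqref{support} shows that $h_\tau(A_i)$ agrees below rank $\alpha$ with $h_{\sigma\cap i}(A_i)$. The latter is $h_\sigma(A_i)$ by \eqref{earlier}, and this surrounds $s$. Hence $h_\tau(A_i)$ surrounds $s$. So $b$ accepts $i$, proving the claim.

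By Lemma \ref{recursion} again, $\tau\cap J=\sigma$ for $p_b$-most $\tau$. This holds for every $b\in\{t\}\times K$. As $K\in q_a$ whenever $a\in K$, it also holds with $r_y$ in place of $p_b$ for every $y\in\{t\}\times K$.
\end{proof}

\subsection*{The topology}

For $A\sub Y$ and $y=(t,a)$ lying over $s$, put $y\in\bb A$ iff
\begin{enumerate}[(i)]
\item $A^t_s$ includes a punctured neighbourhood of $a$ in $M_s$, and
\item $h_\tau(A)$ surrounds $s$ for $r_y$-most $\tau$.
\end{enumerate}
If $C_s$ is degenerate then (i) always holds. If not, then by (M2) it holds iff $A^t_s\in q_{a,w}$ for all $w\in C_s$, and its truth value is the same at all points of some neighbourhood of $a$. The truth value of (ii) is also locally constant on the sheet, by \eqref{continuous}. Thus
\begin{equation}\label{boxclopen}
(\bb A)^t_s\text{ is clopen in $M_s$.}
\end{equation}
For each $i<\lambda$, define
$$
P_i=\{y\in Y: i\in\tau\text{ for $r_y$-most }\tau\}.
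$$

\begin{lemma}\label{commute}
Let $\sigma$ be good at $s$.
\begin{enumerate}[\rm 1.]
\item $h_\sigma(\bb A)\cap C_s=\Box h_\sigma(A)\cap C_s$ for every $A\sub Y$.
\item $h_\sigma(P_i)$ includes $C_s$ if $i\in\sigma$, and is disjoint from $C_s$ if $i\notin\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ have rank $\alpha$.

(1) Apply Lemma \ref{key} with $J=J(A,\alpha)$. Since $C_s$ is finite, $u^\alpha_\sigma$-most $t$ also have the property that for all $w\in C_s$, $A^t_s\in q_w$ iff $w\in h_\sigma(A)$. For such $t$, use (M1) to shrink the large clopen set $K$ until $A^t_s$ agrees on $K$ with $\bigcup\{M_w:w\in h_\sigma(A)\cap C_s\}$.

Take any $y\in\{t\}\times K$. Condition (i) holds at $y$ iff $C_s$ is degenerate or $C_s\sub h_\sigma(A)$. By \eqref{support} and Lemma \ref{key}, condition (ii) holds at $y$ iff $h_\sigma(A)$ surrounds $s$. So $\{t\}\times K$ is included in $\bb A$ if $C_s\sub\Box h_\sigma(A)$, and is disjoint from $\bb A$ otherwise. As $K$ is large and this holds for $u^\alpha_\sigma$-most $t$, the result follows.

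(2) Apply Lemma \ref{key} with $J=\{i\}$. The resulting sets $\{t\}\times K$ are included in $P_i$ if $i\in\sigma$, and are disjoint from $P_i$ otherwise.
\end{proof}

\begin{lemma}\label{isspace}
$(Y,\bb)$ is an operator frame, and $\bb(Y-\{y\})=Y$ for all $y\in Y$.
\end{lemma}
\begin{proof}
It is immediate that $\bb Y=Y$ and that $\bb$ preserves finite intersections. The last assertion holds because each $M_s$ is T$_1$ and $h_\tau(Y-\{y\})=W$.

Let $y\in\bb A$ lie over $s$. By \eqref{boxclopen}, condition (i) holds at $y$ for the set $\bb A$. For $r_y$-most $\tau$, the set $h_\tau(A)$ surrounds $s$ and $\tau$ is admissible at $s$. For such $\tau$, the set $\Box h_\tau(A)$ surrounds $s$. By \eqref{good} and Lemma \ref{commute}(1), it agrees with $h_\tau(\bb A)$ over a punctured neighbourhood of $s$, so $h_\tau(\bb A)$ surrounds $s$ too. This is condition (ii) for $\bb A$. Hence $y\in\bb\bb A$.
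\end{proof}

By Lemma \ref{topology}, $Y$ is now a T$_1$ space whose $d$-semantics is given by $\bb$.

\begin{lemma}\label{zerodim}
The sets $P_i$ are clopen and form a base for $Y$.
\end{lemma}
\begin{proof}
Let $y\in P_i$ lie over $s$. Condition (i) holds at $y$ for $P_i$ by \eqref{continuous}. Also $r_y$-most $\tau$ contain $i$ and are admissible at $s$. For these $\tau$, the set $h_\tau(P_i)$ surrounds $s$ by \eqref{good} and Lemma \ref{commute}(2). So $P_i\sub\bb P_i$. The same argument, using those $\tau$ that omit $i$, shows that $Y-P_i$ is open.

Now let $O$ be an open set containing a point $y=(t,a)$ over $s$. We define a set $A\sub O$ one sheet at a time. Let $A^t_s$ be a clopen neighbourhood of $a$ included in $O^t_s$, which exists by (i). On any other sheet, let $A^{t'}_{s'}$ be a large clopen subset of $O^{t'}_{s'}$ if there is one, and let it be empty otherwise. By (M1) and Lemma \ref{ultra}(2),
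$$
C_{s'}\sub h_\tau(O)\quad\text{implies}\quad C_{s'}\sub h_\tau(A),
$$
for all $s'$ and $\tau$. As $y\in\bb O$, it follows that $h_\tau(A)$ surrounds $s$ for $r_y$-most $\tau$.

Let $i$ be the index of the pair $(A,t)$. For $q_a$-most $a'$, the point $b=(t,a')$ belongs to $A$, and $h_\tau(A)$ surrounds $s$ for $p_b$-most $\tau$. By \eqref{earlier} and Lemma \ref{recursion}(2), it then does so for $p^i_b$-most $\tau$. Since $t=t_i$, each such $b$ accepts $i$. Hence $y\in P_i$ by Lemma \ref{recursion}(3).

Finally, suppose $(t',a')\in P_i$, with $a'\in M_{s'}$. Then $(t',a'')$ accepts $i$, and so belongs to $A$, for $q_{a'}$-most $a''$. Thus $A^{t'}_{s'}$ meets every neighbourhood of $a'$. Being closed, it contains $a'$. This shows that $y\in P_i\sub A\sub O$.
\end{proof}

\subsection*{The logic}

\begin{proof}[Proof of Theorem \ref{main}]
$Y$ is zero-dimensional and Hausdorff by Lemmas \ref{isspace} and \ref{zerodim}. From $h_\tau(\pi^{-1}B)=B$ and (M2) we get $\bb\pi^{-1}B=\pi^{-1}\Box B$, so $L_d(Y)\sub L(W)$ by \eqref{pullback}. In view of Lemma \ref{surface}(4), it remains to show that a modalised formula $\ph$ that is false at a point $y=(t,a)$ in a model on $Y$ is not valid in $W$.

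Let $y$ lie over $s$, and let $\mathcal A$ be the finite collection of truth sets of subformulas of $\ph$. As $r_y$ is an ultrafilter, there is a single $\sigma$, admissible at $s$, such that for each $A\in\mathcal A$, the set $h_\sigma(A)$ surrounds $s$ iff condition (ii) holds at $y$ for $A$. By \eqref{good}, $\sigma$ is good throughout an open punctured neighbourhood $N$ of $s$. Let $Z$ be the union of the clusters $C_{s'}$ with $s'\in N\cup\{s\}$. Define a Boolean homomorphism $k:\Pow Y\to\Pow W$ by
$$
k(A)=(h_\sigma(A)-C_s)\cup\{w\in C_s:A^t_s\in q_{a,w}\}.
$$
For $A\in\mathcal A$, the choice of $\sigma$ and our description of condition (i) give
\begin{equation}\label{atroot}
y\in\bb A\quad\text{iff}\quad C_s\sub\Box k(A).
\end{equation}
We claim also that
\begin{equation}\label{onZ}
k(\bb A)\cap Z=\Box k(A)\cap Z .
\end{equation}
Over the open set $N$ the maps $k$ and $h_\sigma$ agree, so there the claim follows from Lemma \ref{commute}(1). By \eqref{boxclopen}, $k(\bb A)$ includes $C_s$ if $y\in\bb A$, and is disjoint from $C_s$ otherwise. So on $C_s$ the claim follows from \eqref{atroot}.

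Apply $k$ to the given valuation to obtain a model on $W$. Since $N\cup\{s\}$ is open, $\Box B\cap Z$ depends only on $B\cap Z$. Hence by induction using \eqref{onZ}, if a subformula of $\ph$ has truth set $A$ in $Y$, then its truth set in $W$ agrees with $k(A)$ on $Z$. By \eqref{atroot}, each subformula of the form $\Box\psi$ therefore has the same truth value at $y$ as at the members of $C_s$. As $\ph$ is modalised, it is false at the members of $C_s$.
\end{proof}

\begin{corollary}\label{scattered}
Every scattered space has the same $d$-logic and the same $C$-logic as some zero-dimensional Hausdorff scattered space.
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with all clusters degenerate, and use Lemma \ref{surface}(2) and \eqref{star}. The resulting space is scattered because its $d$-logic includes GL.
\end{proof}

\section{Characterising the Logics}

We can now give the characterisations described in the first section. The logic of a class of spaces is the intersection of the logics of its members.

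\begin{theorem}\label{dclass}
Let $L$ be a logic determined by a class of operator frames, for instance any Kripke complete extension of \emph{K4}. The following are equivalent.
\begin{enumerate}[\rm 1.]
\item $L$ is the $d$-logic of some class of spaces.
\item $L$ contains all surface instances of its members.
\item $L$ is the $d$-logic of a totally separated space.
\end{enumerate}
If $L$ is determined by Noetherian transitive frames, or by scattered spaces, then these are also equivalent to:
\begin{enumerate}[\rm 1.]
\setcounter{enumi}{3}
\item $L$ is the $d$-logic of a zero-dimensional Hausdorff space.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 4 implies 3, and 3 implies 1. If 1 holds, then the spaces concerned are T$_D$ because $L$ includes K4, so 2 follows from Lemma \ref{surface}(2).

Assume 2. For each formula outside $L$, choose a frame from the determining class that refutes it, and let $W$ be the disjoint union of these frames. Then $L(W)=L$, and $L^\circ=L$ by 2 and Lemma \ref{surface}(1). Theorem \ref{hausdorff} now gives 3.

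If the chosen frames are scattered spaces, then so is $W$, and Theorem \ref{main} gives 4. If they are Noetherian, we first make their clusters finite. In a model refuting $\ph$, identify points of the same cluster that agree on the variables of $\ph$. The quotient map is a bounded morphism, so the quotient frame validates $L$ and refutes $\ph$. It is Noetherian and has finite clusters. The disjoint union of these quotients is a scattered frame with logic $L$, so Theorem \ref{main} again gives 4.
\end{proof}

When $L$ is determined by a class $\K$ of transitive Kripke frames, Lemma \ref{surface}(3) turns condition 2 into the requirement that $\F[w]$ validate $L$ for all $\F\in\K$ and all $w$ in $\F$.

There is a similar requirement for $C$-semantics. For a point $w$ of a quasi-ordered frame $\F$, let $\F^w$ be the reflexive closure of $\F[w]$. It consists of the subframe generated by $w$, with one new reflexive point placed strictly below it.

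\begin{theorem}\label{Cclass}
Let $L$ be the logic determined by a class $\K$ of quasi-ordered frames. The following are equivalent.
\begin{enumerate}[\rm 1.]
\item $L$ is the $C$-logic of some class of T$_D$ spaces.
\item $\F^w$ validates $L$ whenever $\F\in\K$ and $w$ belongs to a proper cluster of $\F$.
\item $L$ is the $C$-logic of a totally separated space.
\end{enumerate}
If the members of $\K$ are Noetherian, then these are also equivalent to:
\begin{enumerate}[\rm 1.]
\setcounter{enumi}{3}
\item $L$ is the $C$-logic of a zero-dimensional Hausdorff space.
\end{enumerate}
\end{theorem}
\begin{proof}
Again 4 implies 3, and 3 implies 1.

1 implies 2: Let $w$ belong to a proper cluster of $\F\in\K$, and let $\ph$ be refuted by a model on $\F^w$. We show that $\ph\notin L$. The generated subframe $R(w)$ validates $L$, so we may assume that $\ph$ is false at the new root $o$. Let $\Phi$ consist of the subformulas of $\ph$ and their negations. Take a new variable $z$, make it true only at $w$, and let $\chi$ be the conjunction of $z$ with the formulas
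$$
\Diamond(\neg z\land\Diamond\psi)\ \text{ for $\psi\in\Phi$ with $w\models\Diamond\psi$},\qquad
\neg\Diamond\psi\ \text{ for $\psi\in\Phi$ with $w\not\models\Diamond\psi$}.
$$
Since the cluster of $w$ is proper, $\chi$ is true at $w$. So $\neg\chi\notin L$, and $\chi$ is $C$-true at a point $x$ in a model on some T$_D$ space that $C$-validates $L$. In such a space $\De\Cl A=\De A$ for every set $A$. It follows that for $\psi\in\Phi$, the point $x$ is a limit point of the truth set of $\psi$ iff $w\models\Diamond\psi$.

Alter the valuation at $x$ alone, to agree with the valuation at $o$. Nothing changes on an open punctured neighbourhood of $x$. So for $\psi\in\Phi$, the formula $\Diamond\psi$ is now true at $x$ iff either $\psi$ is true at $x$ or $w\models\Diamond\psi$. The same rule governs truth at $o$. By induction $x$ and $o$ agree on $\Phi$, so $\ph$ is false at $x$. Hence $\ph\notin L$.

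2 implies 3 and 4: For each formula outside $L$ choose a member of $\K$ that refutes it. In the Noetherian case make its clusters finite, as in the last proof. This preserves the property in 2, because a proper cluster of the quotient comes from a proper cluster, and the bounded morphism extends to the new roots. Let $\F$ be the disjoint union of the chosen frames. Then $L(\F)=L$, and $\F$ has the property in 2.

Let $\mathcal G$ be the transitive frame obtained from $\F$ by making each simple cluster degenerate. By Theorem \ref{hausdorff}, or by Theorem \ref{main} in the Noetherian case, there is a space $Y$ of the required kind with $L_d(Y)=L(\mathcal G)^\circ$. Now $\ph^*$ is valid in a frame iff $\ph$ is valid in its reflexive closure. So by \eqref{star} and Lemma \ref{surface}(1), $L_C(Y)\sub L(\F)=L$. By \eqref{star} and Lemma \ref{surface}(3), $L_C(Y)$ is the logic of the reflexive closures of the frames $\mathcal G[w]$. If the cluster of $w$ in $\F$ is simple, this closure is isomorphic to the subframe of $\F$ generated by $w$. If the cluster is proper, the closure is $\F^w$. In both cases it validates $L$, so $L\sub L_C(Y)$.
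\end{proof}

In condition 4 of either theorem we may equivalently write `Tychonoff' for `zero-dimensional Hausdorff', since the resulting statement lies between 4 and 1. Condition 2 of Theorem \ref{Cclass} is the Zemanian condition of Section \ref{history}.

The Noetherian hypothesis is met by every transitive logic with the finite model property. It is met by every transitive logic of finite width, since the completeness theorem of \citet{fine74} shows that these logics are determined by Noetherian frames (see \citealt[Section 10.4]{cz97}). It is also met by every Kripke complete extension of any K4$\C_n$, because all frames for that logic are Noetherian \citep[Section 4]{gold19}.

\begin{corollary}\label{examples}
\leavevmode
\begin{enumerate}[\rm 1.]
\item Every Kripke complete extension of \emph{S4Grz} is the $C$-logic of a zero-dimensional Hausdorff space. In particular this is true of the logic of the diamond.
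\item Every extension of \emph{GL} that is the $d$-logic of some class of spaces is the $d$-logic of a zero-dimensional Hausdorff space.
\item For $n\ge1$, \emph{K4}$\C_n$ is the $d$-logic of a zero-dimensional Hausdorff hereditarily $n+1$-irresolvable space, and \emph{S4}$\C_n$ is the $C$-logic of such a space.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The frames for S4Grz are the Noetherian partial orders. They have no proper clusters, so condition 2 of Theorem \ref{Cclass} holds vacuously.

(2) Spaces that $d$-validate GL are scattered, so Theorem \ref{dclass} applies.

(3) These logics are determined by the finite transitive, respectively quasi-ordered, frames with no cycle of length greater than $n$ \citep[Sections 6 and 7]{gold19}. Passing to $\F[w]$, respectively $\F^w$, preserves this property, so Theorems \ref{dclass} and \ref{Cclass} apply. A space validates $\C_n$ under either semantics iff it is hereditarily $n+1$-irresolvable \citep[Section 8]{gold19}.
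\end{proof}

For the diamond we may take $\eta=3$, so the space constructed has cardinality at most $\beth_4$. Thus, if ZFC is consistent, the characterisation of measurable cardinals in \citep{bblm21a} is no longer provable when `normal' is replaced by `Tychonoff'.

\section{Varieties Generated by a Space}

The open sets of a space $Y$ form a Heyting algebra $\mathcal O(Y)$, as do the up-sets of a partial order. Since partial orders have no proper clusters, the obstruction in Theorem \ref{Cclass} disappears for intermediate logics.

\begin{theorem}
Every non-trivial variety of Heyting algebras that is generated by its finite members is generated by $\mathcal O(Y)$ for some zero-dimensional Hausdorff space $Y$. Every non-trivial variety generated by the up-set algebras of a class of partial orders is generated by $\mathcal O(Y)$ for some totally separated space $Y$.
\end{theorem}
\begin{proof}
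Each non-trivial finite Heyting algebra is the up-set algebra of a finite partial order. So in both cases the variety is generated by the up-set algebras of a class $\K$ of partial orders, which are Noetherian in the first case. Theorem \ref{Cclass} gives a space $Y$ of the required kind whose $C$-logic is the modal logic of $\K$. An intuitionistic formula is valid in $\mathcal O(Y)$ iff its G\"odel-McKinsey-Tarski translation is $C$-valid in $Y$. It is valid in the up-set algebra of a partial order iff that translation is valid in the order as a Kripke frame. Hence $\mathcal O(Y)$ satisfies exactly the equations that hold in the variety.
\end{proof}

In logical terms, every consistent intermediate logic with the finite model property is the logic of a Tychonoff space, and every consistent Kripke complete one is the logic of a Hausdorff space.

One question is left open. The proof of Theorem \ref{main} uses a strictly smaller cardinal at each strictly later cluster, which is impossible along a strictly ascending chain. We do not know whether `totally separated' can be replaced by `Tychonoff' in Theorem \ref{hausdorff}.

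\end{document}
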